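\documentclass[reqno,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bN}{\boldsymbol{N}}
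\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}


\begin{document}

\title[A short proof of the functional limit theorem]{Critical multitype branching: a short proof of the functional limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Baake, Cordero, Mellis, and Wachtel that the $h$-transform of a critical multitype branching process, scaled linearly in space and time, converges to a $4$-dimensional squared Bessel process times the left Perron--Frobenius eigenvector. We give a short proof built on one Taylor expansion of the Laplace transform of a single generation. It uses neither the asymptotics of the survival probability nor the exponential limit law, and it requires finite second moments rather than third.
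\end{abstract}

\maketitle

\section{Introduction}

Critical multitype branching processes describe structured populations in which births and deaths balance on average. Such a population dies out. If it is still alive in generation $n$, however, its size is of order $n$, with an exponential limit law, and its composition is close to the left Perron--Frobenius eigenvector of the mean matrix \cite{Mu,JS}. At the level of trajectories, one expects a diffusion on the ray spanned by this vector. Diffusion limits were obtained in \cite{LN} for conditioned single-type processes, in \cite{JM} for multitype processes with a large initial population, and in \cite{IP,DP,BGMP} in the presence of immigration or control.

For the $h$-transformed multitype process, the functional limit theorem is due to Baake, Cordero, Mellis, and Wachtel \cite[Thm.~3.1]{BCMW}, whose proof is the only one we know of. They derive the entrance law and the transition densities from the exponential limit law and the asymptotics of the survival probability, by way of a Poisson approximation and size biasing. For tightness, they use moment estimates up to order three in the principal direction, and a further limit theorem of Athreya and Ney \cite{AN} in the remaining ones.

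Our aim is to show that these ingredients can be dispensed with. We expand the Laplace transform of \emph{one generation} of the transformed process to second order, uniformly in the current state, and use the result three times. First, it says that one generation acts approximately like the heat flow in $\RR^4$ over time $1/n$, which identifies the limit. Second, its correction term is of order $1/n$, which gives tightness of the weighted population size. Third, the correction is a \emph{quadratic} polynomial, so its fourth difference vanishes, and this keeps the process close to the ray. The only other fact about branching that we need is the convergence of the type frequencies, which takes a few lines. Third moments never appear.

We fix notation and recall the change of measure in Section~\ref{secprelim}. The theorem is stated in Section~\ref{seclimit}, where we also name the sources of the techniques. It is proved in Sections~\ref{secfdd} and~\ref{sectight}.

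\section{Preliminaries}\label{secprelim}

\subsection{The process and its moments}
Let $(\bZ(k))_{k\in\mathbb{N}_0}$ be a Galton--Watson process with type set $[d]=\{1,\dots,d\}$ and natural filtration $(\cF_k)$. In every generation, each individual of type $i$ is replaced by an independent copy of an offspring vector $\bN_i=(N_{i,j})_{j\in[d]}\in\mathbb{N}_0^d$. States are row vectors, and $\PP_{\bz}$ is the law of the process started from $\bz\in S:=\mathbb{N}_0^d\setminus\{\boldsymbol 0\}$.

We assume throughout that the mean matrix $\bM=(m_{i,j})$, $m_{i,j}=\EE[N_{i,j}]$, is primitive with Perron--Frobenius eigenvalue $1$. This covers the setting of \cite{BCMW}, where all $m_{i,j}$ are positive. The positive left and right eigenvectors $\bv$ and $\bu$ are normalised by $\ip{\boldsymbol 1}{\bv}=\ip{\bu}{\bv}=1$, and we put
\[
h(\by):=\ip{\bu}{\by},\qquad H(k):=h(\bZ(k)).
\]
Note that $h(\by\bM)=h(\by)$, and that $h$ is comparable to any norm on $\RR_+^d$.

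We further assume that each $\bN_i$ has finite second moments, with covariance matrix $\bS_i$, and set $\bS(\by):=\sum_i y_i\bS_i$. Under $\PP_{\by}$, the vector $\bZ(1)$ then has mean $\by\bM$ and covariance matrix $\bS(\by)$. The scaling constant is
\begin{equation}\label{eqQ}
Q:=\tfrac12\ip{\bu}{\bS(\bv)\bu}.
\end{equation}
We suppose that $Q>0$, as is necessary for the scaling to be defined.

\begin{remark}
The constant used in \cite{BCMW} is
\[
Q[\bu]=\frac12\sum_{i}v_i\Big(\EE[h(\bN_i)^2]-\sum_j m_{i,j}u_j^2\Big).
\]
It equals $Q$, because $\bv\bM=\bv$ and $\EE[h(\bN_i)]=u_i$. Since $\bu$ and $\bv$ are positive, $Q[\bu]$ is finite only if the second moments are, so our moment assumption cannot be weakened.
\end{remark}

In what follows, $C$ is a finite constant that may change from line to line. It never depends on the scaling parameter $n$, the generation, or the current state.

The deviation from the ray $\RR_+\bv$ and the noise in generation $k$ are
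\[
\bD(k):=\bZ(k)-H(k)\bv\quad\text{and}\quad\bxi(k):=\bZ(k)-\bZ(k-1)\bM .
\]
They satisfy $h(\bD(k))=0$ and $\bD(k)=\bD(k-1)\bM+\bxi(k)-h(\bxi(k))\bv$. By the Perron--Frobenius theorem \cite[Thm.~II.5.1]{Ha}, there is $\rho\in(0,1)$ such that $\|\by\bM^k-h(\by)\bv\|\le C\rho^k\|\by\|$ for all $\by\in\RR^d$, where $\|\cdot\|$ is the Euclidean norm. Iterating the recursion therefore gives the pathwise bound
\begin{equation}\label{eqD}
\|\bD(k)\|\le C\rho^k\|\bD(0)\|+C\sum_{j=1}^k\rho^{k-j}\|\bxi(j)\| .
\end{equation}

\subsection{The measure \texorpdfstring{$\hP$}{P-hat}}
Under $\PP_{\bz}$, the process $H$ is a nonnegative martingale, so it may serve as a density.

\begin{definition}
For $\bz\in S$, the $h$-transform $\hP_{\bz}$ is given by
\[
\hP_{\bz}(A):=\frac{\EE_{\bz}[H(k)\mathbf 1_A]}{h(\bz)},\qquad A\in\cF_k,\ k\in\mathbb{N}_0 .
\]
\end{definition}

Under $\hP_{\bz}$, the process $\bZ$ is a Markov chain on $S$. Its step from $\by$ has the law of $\bZ(1)$ under $\hP_{\by}$.

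\section{A functional limit theorem}\label{seclimit}

Let $\bW$ be a standard Brownian motion in $\RR^4$ started at the origin. We normalise the $4$-dimensional squared Bessel process as $B(t):=\frac12\|\bW(t)\|^2$, and write $\Rightarrow$ for convergence in distribution.

\begin{theorem}\label{thmmain}
Under the assumptions of Section~\ref{secprelim}, let $\bz\in S$, $T>0$, and
\[
\bY^{(n)}(t):=\frac{\bZ(\lfloor nt\rfloor)}{nQ},\qquad t\in[0,T].
\]
Then, under $\hP_{\bz}$, we have $\bY^{(n)}\Rightarrow(B(t)\bv)_{t\in[0,T]}$ in the Skorokhod space $\cD([0,T],\RR^d)$ as $n\to\infty$.
\end{theorem}

\begin{remark}
This is \cite[Thm.~3.1]{BCMW} with second moments in place of third. The name `squared Bessel process' often refers to $2B$, but the limit meant in \cite{BCMW} is our $B$, as the entrance law and transition densities in \cite[Props.~3.4 and~3.5]{BCMW} show. In particular, $B(t)$ is Gamma distributed with shape $2$ and mean $2t$.
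\end{remark}

\begin{remark}
Several of our devices are borrowed. Testing one step of a branching chain against exponentials is a standard route to scaling limits, see \cite{Li,BCM}. The distance $|e^{-x}-e^{-y}|$ is used for tightness in \cite{BKS}, and bounding squared increments by means of a test function and its square is classical \cite[Sect.~3.9]{EK}. The bound \eqref{eqD} is as in \cite{IP}, and the tightness criterion is the one employed in \cite{BCMW}. The cancellation in Proposition~\ref{propII} is a discrete form of the familiar fact that a diffusion generator annihilates $(f-f(x))^4$ at $x$. What we add is the observation that a single expansion under $\hP$, uniform over all of $S$, does all three jobs. In particular, the entrance from $0$ needs no separate treatment.
\end{remark}

From now on, $\bz$ and $T$ are fixed, and we drop the subscript $\bz$. We write
\[
X_k:=\frac{H(k)}{nQ}\quad\text{and}\quad X^{(n)}(t):=X_{\lfloor nt\rfloor},
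\]
suppressing the dependence of $X_k$ on $n$. Then
\begin{equation}\label{eqsplit}
\bY^{(n)}(t)=X^{(n)}(t)\bv+\frac{\bD(\lfloor nt\rfloor)}{nQ}.
\end{equation}
Section~\ref{secfdd} deals with the finite-dimensional distributions of $X^{(n)}$, and Section~\ref{sectight} with the paths of both summands.

\subsection{Fdd convergence}\label{secfdd}

\begin{proposition}[Identification of the limit]\label{propfdd}
Under $\hP$, the finite-dimensional distributions of $X^{(n)}$ converge to those of $B$.
\end{proposition}

We prepare the proof with two lemmas. The first is the expansion on which everything rests.

\begin{lemma}[One generation]\label{lemstep}
As $n\to\infty$, uniformly in $\by\in S$ and in $\bl$ from any compact subset of $(0,\infty)^d$,
\[
\hE_{\by}\big[e^{-\ip{\bl}{\bZ(1)}/n}\big]=e^{-\ip{\bl}{\by\bM}/n}\,\pi_{n,\by}(\bl)+o(1/n),
\]
where
\[
\pi_{n,\by}(\bl):=1-\frac{\ip{\bu}{\bS(\by)\bl}}{n\,h(\by)}+\frac{\ip{\bl}{\bS(\by)\bl}}{2n^2}.
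\]
\end{lemma}

\begin{proof}
Since the second moments are finite, $\psi_i(\bt):=-\log\EE[e^{-\ip{\bt}{\bN_i}}]$ is twice continuously differentiable on $\RR_+^d$, up to the boundary. At the origin, it has value $0$, gradient $\EE[\bN_i]$, and Hessian $-\bS_i$. With $\Psi:=\sum_iy_i\psi_i$, the branching property reads $\EE_{\by}[e^{-\ip{\bt}{\bZ(1)}}]=e^{-\Psi(\bt)}$. Differentiating in the direction $\bu$ and dividing by $-h(\by)$ gives
\begin{equation}\label{eqexact}
\hE_{\by}\big[e^{-\ip{\bt}{\bZ(1)}}\big]=\frac{\ip{\bu}{\nabla\Psi(\bt)}}{h(\by)}\,e^{-\Psi(\bt)}.
\end{equation}
Put $\bt=\bl/n$ and $x:=h(\by)/n$. Apply Taylor's formula to each $\nabla\psi_i$ and $\psi_i$, and use $\sum_iy_i\le Ch(\by)$. With the asserted uniformity, this yields
\begin{equation}\label{eqfactor1}
\frac{\ip{\bu}{\nabla\Psi(\bl/n)}}{h(\by)}=1-\frac{\ip{\bu}{\bS(\by)\bl}}{n\,h(\by)}+o(1/n)
\end{equation}
and
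\[
\Psi(\bl/n)=\frac{\ip{\bl}{\by\bM}}{n}-r,\quad\text{where}\quad r=\frac{\ip{\bl}{\bS(\by)\bl}}{2n^2}+x\,o(1/n).
\]
On the compact set, $\bl\ge c\bu$ componentwise for some $c>0$, so $e^{-\ip{\bl}{\by\bM}/n}\le e^{-cx}$. Moreover, $|r|\le Cx/n$, whence $|e^r-1-r|\le r^2e^{|r|}\le Cn^{-2}x^2e^{cx/2}$ for large $n$. As $xe^{-cx}$ and $x^2e^{-cx/2}$ are bounded on $\RR_+$, we get
\begin{equation}\label{eqfactor2}
e^{-\Psi(\bl/n)}=e^{-\ip{\bl}{\by\bM}/n}\Big(1+\frac{\ip{\bl}{\bS(\by)\bl}}{2n^2}\Big)+o(1/n).
\end{equation}
Now insert \eqref{eqfactor1} and \eqref{eqfactor2} into \eqref{eqexact}. The product of the two correction terms is bounded by $Cxe^{-cx}/n^2=O(n^{-2})$, and the claim follows.
\end{proof}

\begin{lemma}[Type frequencies]\label{lemfreq}
We have $\hE\big[\|\bZ(k)/H(k)-\bv\|\big]\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We first recall why extinction is certain under $\PP$. The martingale $H$ converges, so, almost surely, $\bZ$ visits only finitely many states and $H$ is eventually constant. From any $\by\in S$, however, $H$ moves with positive probability, since
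\[
\EE_{\by}\big[(H(k+1)-H(k))^2\big]=\ip{\bu}{\bS(\by\bM^k)\bu}\longrightarrow2Qh(\by)>0 .
\]
By the strong Markov property, each $\by\in S$ is thus visited only finitely often. Hence $\PP(\bZ(k)\ne\boldsymbol 0)\to0$.

Next, $\EE[\|\bxi(k+1)\|^2\mid\cF_k]=\operatorname{tr}\bS(\bZ(k))\le CH(k)$. Two applications of the Cauchy--Schwarz inequality give
\[
\EE\big[\|\bxi(k+1)\|\big]\le C\,\EE\big[\sqrt{H(k)}\big]\le C\sqrt{h(\bz)\,\PP(\bZ(k)\ne\boldsymbol 0)}\longrightarrow0 .
\]
So $\EE[\|\bD(k)\|]\to0$ by \eqref{eqD}. By the definition of $\hP$, the expectation in the lemma equals $\EE[\|\bD(k)\|]/h(\bz)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propfdd}]
For $s>0$ and $x\ge0$, let
\[
g_s(x):=s^{-2}e^{-x/s},\quad\text{so that}\quad\partial_sg_s(x)=\Big(\frac{x}{s^2}-\frac2s\Big)g_s(x).
\]
Up to the factor $4\pi^2$, the function $\boldsymbol w\mapsto g_s(\|\boldsymbol w\|^2/2)$ is the density of $\bW(s)$. The Chapman--Kolmogorov equation therefore says that
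\begin{equation}\label{eqheat}
\EE\big[g_s(B(t))\bigm|\bW(t'),\,t'\le r\big]=g_{s+t-r}(B(r)),\qquad0\le r\le t .
\end{equation}
We show that $X^{(n)}$ obeys the same identity in the limit. Set
\[
a_k:=\frac{\ip{\bu}{\bS(\bZ(k))\bu}}{2QH(k)} .
\]
This is a linear function of the bounded vector $\bZ(k)/H(k)$, and its value at $\bv$ is $1$ by \eqref{eqQ}. Thus $0\le a_k\le C$, and $\hE[|a_k-1|]\to0$ by Lemma~\ref{lemfreq}.

For $\bl=\bu/(Qs)$, we have $\ip{\bl}{\bZ(k)\bM}/n=X_k/s$ and
\[
\pi_{n,\bZ(k)}(\bl)=1+\frac{a_k}{n}\Big(\frac{X_k}{s^2}-\frac2s\Big).
\]
So Lemma~\ref{lemstep} and the Markov property yield
\begin{equation}\label{eqg}
\hE\big[g_s(X_{k+1})\mid\cF_k\big]=g_s(X_k)+\frac{a_k}{n}\,\partial_sg_s(X_k)+o(1/n).
\end{equation}
The error has a deterministic bound, uniform in $k$ and in $s$ from compact subsets of $(0,\infty)$. For such $s$, the functions $\partial_sg_s$ and $\partial_s^2g_s$ are uniformly bounded on $\RR_+$. Hence
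\[
\big|\hE\big[g_s(X_{k+1})\mid\cF_k\big]-g_{s+1/n}(X_k)\big|\le\frac Cn|a_k-1|+o(1/n).
\]
Fix $s>0$ and $0\le r\le t\le T$, and let $j=\lfloor nr\rfloor$ and $\ell=\lfloor nt\rfloor$. Use the last bound with $s+(\ell-k-1)/n$ in place of $s$, and telescope over $j\le k<\ell$. Since $|(\ell-j)/n-(t-r)|\le1/n$, we obtain
\begin{equation}\label{eqheatn}
\hE\Big[\big|\hE\big[g_s(X^{(n)}(t))\mid\cF_j\big]-g_{s+t-r}(X^{(n)}(r))\big|\Big]
\le\frac Cn\sum_{k<\ell}\hE[|a_k-1|]+o(1)\longrightarrow0 .
\end{equation}

It now follows by induction on $m$ that, for $0=t_0<\dots<t_m\le T$ and $s_0,\dots,s_m>0$,
\[
\hE\Big[\prod_{i=0}^mg_{s_i}(X^{(n)}(t_i))\Big]\longrightarrow\EE\Big[\prod_{i=0}^mg_{s_i}(B(t_i))\Big].
\]
For $m=0$, this holds because $X^{(n)}(0)\to0$. For $m\ge1$, \eqref{eqheat} and \eqref{eqheatn} allow us to replace the last factor on either side by $g_{s_m+t_m-t_{m-1}}$, evaluated at time $t_{m-1}$, at a cost of $o(1)$. The product of two functions of the form $g_s$ is a constant multiple of a third, so the induction hypothesis applies. Up to constant factors, these expectations are the joint Laplace transforms, and the continuity theorem finishes the proof.
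\end{proof}

\subsection{Tightness}\label{sectight}
We use the following case of \cite[Thm.~13.5]{Bi}. Suppose that the finite-dimensional distributions of real c\`adl\`ag processes $U^{(n)}$ converge to those of a continuous process $U$, and that
\begin{equation}\label{eqBill}
\EE\big[(U^{(n)}(t_2)-U^{(n)}(t_1))^2\,(U^{(n)}(t_3)-U^{(n)}(t_2))^2\big]\le C(t_3-t_1)^2
\end{equation}
for all $n$ and all $0\le t_1\le t_2\le t_3\le T$. Then $U^{(n)}\Rightarrow U$ in $\cD[0,T]$.

\begin{proposition}[Along the ray]\label{propI}
Under $\hP$, we have $X^{(n)}\Rightarrow B$ in $\cD[0,T]$. In particular, the variables $X_n^*:=\max_{k\le nT}X_k$ are tight.
\end{proposition}

\begin{proof}
Let $U_k:=e^{-X_k}\in(0,1]$. By \eqref{eqg} with $s=1$ and $s=1/2$,
\[
\big|\hE\big[U_{k+1}^p-U_k^p\mid\cF_k\big]\big|\le C/n,\qquad p=1,2 .
\]
Summing this and writing $(U_\ell-U_k)^2=(U_\ell^2-U_k^2)-2U_k(U_\ell-U_k)$, we find
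\[
\hE\big[(U_\ell-U_k)^2\mid\cF_k\big]\le C(\ell-k)/n,\qquad k\le\ell .
\]
The bound is deterministic, so it can be applied twice. For $j\le k\le\ell$, this gives
\[
\hE\big[(U_k-U_j)^2(U_\ell-U_k)^2\big]\le C(\ell-j)^2/n^2 .
\]
Thus $U^{(n)}:=e^{-X^{(n)}}$ satisfies \eqref{eqBill} under $\hP$: if $t_3-t_1<1/n$, one of the two increments vanishes, and otherwise $\lfloor nt_3\rfloor-\lfloor nt_1\rfloor\le2n(t_3-t_1)$. Together with Proposition~\ref{propfdd}, this proves $e^{-X^{(n)}}\Rightarrow e^{-B}$. All these paths lie in the open set $\{f:\inf f>0\}$, on which $f\mapsto-\log f$ is continuous. Hence $X^{(n)}\Rightarrow B$.
\end{proof}

\begin{proposition}[Off the ray]\label{propII}
We have $n^{-1}\max_{k\le nT}\|\bD(k)\|\to0$ in $\hP$-probability.
\end{proposition}

\begin{proof}
By \eqref{eqD}, and since $(0,\infty)^d$ contains a basis of $\RR^d$, it is enough to show that $n^{-1}\max_{1\le k\le nT}|\ip{\bl}{\bxi(k)}|\to0$ in $\hP$-probability for each $\bl\in(0,\infty)^d$. Put
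\[
V_k:=e^{-\ip{\bl}{\bZ(k)}/n}\quad\text{and}\quad\bar V_k:=e^{-\ip{\bl}{\bZ(k-1)\bM}/n},
\]
and note that $\bar V_k\le1$ is $\cF_{k-1}$-measurable. Lemma~\ref{lemstep}, applied to $j\bl$, gives
\[
\hE\big[V_k^j\mid\cF_{k-1}\big]=\bar V_k^j\,\pi_{n,\bZ(k-1)}(j\bl)+o(1/n),\qquad j=0,\dots,4,
\]
uniformly in $k$ and in the state (the case $j=0$ is trivial). By the binomial theorem,
\[
\hE\big[(V_k-\bar V_k)^4\mid\cF_{k-1}\big]=\bar V_k^4\sum_{j=0}^4(-1)^j\binom4j\pi_{n,\bZ(k-1)}(j\bl)+o(1/n).
\]
The sum is the fourth difference of a polynomial in $j$ of degree at most two, so it vanishes. Consequently,
\[
\hE\Big[\max_{1\le k\le nT}(V_k-\bar V_k)^4\Big]\le nT\cdot o(1/n)\longrightarrow0 .
\]
For $k\le nT$, both $V_k$ and $\bar V_k$ are at least $e^{-CX_n^*}$. The mean value theorem thus gives
\[
\frac{|\ip{\bl}{\bxi(k)}|}{n}=|\log V_k-\log\bar V_k|\le e^{CX_n^*}\,|V_k-\bar V_k| .
\]
The claim follows because $(X_n^*)$ is tight.
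\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Proposition~\ref{propI}, the first summand in \eqref{eqsplit} converges in distribution to $B\bv$ in $\cD([0,T],\RR^d)$. By Proposition~\ref{propII}, the supremum norm of the second tends to $0$ in probability. Since the uniform distance dominates the Skorokhod distance, Slutsky's lemma yields $\bY^{(n)}\Rightarrow B\bv$.
\end{proof}

\end{document}
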